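\documentclass[12pt,a4paper]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\Rect}{\mathcal R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{The ordering temperature of the planar dilute clock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We locate the symmetry-breaking transition of the bond-diluted $q$-state clock model in $\ZZ^2$. If bonds are present with probability $p>p_c$, the critical inverse temperature satisfies
\[
\beta_c\,\big(1-\cos(2\pi/q)\big)=\log\frac1{p-p_c}+O(1),
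\]
uniformly in $q\ge2$ and in $p$, and $\beta_c$ has exact order $q^2\log\frac1{p-p_c}$ in the whole range of parameters. For fixed $q$, the same formula locates the loss of uniqueness of the Gibbs measure. The upper bound holds in every dimension. The lower bound combines a comparison with integer-valued Gaussian fields and a lemma on bonds in series in near-critical percolation.

\medskip\noindent
{\em Mathematics Subject Classification}: 82B20, 82B44, 60K35.

\medskip\noindent
{\em Keywords}: Dilute clock model, critical temperature, near-critical percolation.
\end{abstract}

\section{Introduction}
\parskip 2mm

Fix integers $q\ge2$ and $d\ge2$, and let $S$ be the group of multiples of $2\pi/q$ modulo $2\pi$. A disorder $J$ declares each nearest-neighbour bond $e$ of $\ZZ^d$ open ($J_e=1$) with probability $p$ and closed ($J_e=0$) otherwise, independently. Its law is $P_p$, and $p_c$ is the percolation threshold. For a finite $\Lambda\subset\ZZ^d$, a boundary condition $\eta\in S^{\ZZ^d}$ and $\beta>0$, the dilute clock model is the probability
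\begin{equation}\label{spec}
\mu^\eta_{\Lambda,J}(\sigma)\;\propto\;\exp\Big(-\beta\sum_{\langle xy\rangle\text{ meeting }\Lambda}J_{\langle xy\rangle}\big(1-\cos(\sigma_x-\sigma_y)\big)\Big)\,\one[\sigma=\eta\text{ off }\Lambda].
\end{equation}
Let $\GG_J$ be the set of Gibbs measures for these specifications. A measure is \emph{symmetric} if it is invariant under adding $2\pi/q$ to all spins. We define $\beta_c=\beta_c(q,d,p)$ as the infimum of those $\beta$ for which $\GG_J$ almost surely contains a non-symmetric measure. The natural parameter is the cost of the smallest disagreement between two neighbours,
\[
b:=\beta\,\big(1-\cos(2\pi/q)\big).
\]

For $q\le4$ the model reduces to Ising or Potts models. Aizenman, Chayes, Chayes and Newman \cite{ACCN} showed, by comparison with Bernoulli percolation, that their transition takes place at $b=\log\frac1{p-p_c}+O(1)$. Armend\'ariz, Ferrari and Soprano-Loto \cite{AFS} proved phase co-existence for all $q$, all $d\ge2$ and all $p>p_c$. Their explicit sufficient condition is $b>\log\frac{p+qp_c}{p-p_c}$, an inverse temperature of order $q^2\log q$ at fixed $p$. In the other direction, the Bernoulli comparison gives uniqueness when $\beta<\frac12\log\frac p{p-p_c}$. As $p\downarrow p_c$, these two bounds differ by a factor of order $q^2$.

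For the undiluted planar model, the scale $q^2$ and the massless phase that precedes ordering at large $q$ go back to Elitzur, Pearson and Shigemitsu \cite{EPS} and to Fr\"ohlich and Spencer \cite{FS}. Dario and Garban \cite{DG} proved that the phase transitions of the $XY$ model survive on every supercritical percolation cluster. Dario, van Engelenburg and Garban \cite{DEG} did the same for the Villain model and for the roughening of height functions, and Pei \cite{Pei} proved regularity of the $XY$ critical curve. These results do not determine how the ordering temperature of the clock model depends on $p$.

Our main theorem does so in the plane, for all $q$ at once.

\begin{teo}\label{main}
There are absolute constants $c,C>0$ such that, for all $q\ge2$, $p\in(p_c,1]$ and $\beta>0$, the following hold for $P_p$-almost every $J$.
\begin{enumerate}
\item[(i)] If $d\ge2$ and $b>\log\frac{3p}{p-p_c}$, then $\GG_J$ contains at least $q$ non-symmetric measures.
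\item[(ii)] If $d=2$ and $b\le\max\big\{c,\ \log\frac1{p-p_c}-C\big\}$, then every measure in $\GG_J$ is symmetric.
\item[(iii)] If $d=2$ and $b\le\log\frac1{p-p_c}-2\log q-C$, then $|\GG_J|=1$.
\end{enumerate}
In particular, uniformly in $q\ge2$ and $p\in(p_c,1]$,
\begin{equation}\label{formula}
\beta_c(q,2,p)=\frac{\log\frac1{p-p_c}+O(1)}{1-\cos(2\pi/q)}
\qquad\text{and}\qquad
\beta_c(q,2,p)\asymp q^2\log\frac1{p-p_c}.
\end{equation}
\end{teo}

Part (i) removes the factor $\log q$; it needs only a finer evaluation of the criterion of \cite{AFS}. The range $b\le c$ in (ii) is the Fr\"ohlich--Spencer regime, for which we give a short proof. The main content is the rest of (ii), together with (iii), which show that (i) is optimal up to an additive constant.

The picture behind the proof is due to Coniglio \cite{Con}. Near $p_c$, the infinite cluster is held together by chains of about $1/(p-p_c)$ bonds in series, and each bond slips by one step with probability about $e^{-b}$. When $e^{-b}$ is a large multiple of $p-p_c$, a chain slips many times. For large $q$ this is far from making its ends independent, so comparison with percolation gives only (iii). To obtain (ii), we show that the chains form a rough integer-valued surface on the scale of the correlation length.

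The uniform formula \eqref{formula} is special to the plane: for $d\ge3$, \cite{DG} and Ginibre's inequality \cite{Gin} bound $\beta_c$ independently of $q$. We do not know whether (i) is sharp as $p\downarrow p_c$ for fixed $q\ge5$ and $d\ge3$. We also do not identify the term $O(1)$, or prove uniqueness in the window between (iii) and (ii).

\noindent{\bf Organization of the article.} Section \ref{aux} states the comparison inequalities and the percolation lemma. Section \ref{proofs} derives Theorem \ref{main} from them and then proves them. Three supporting arguments are placed in the Appendix.

\section{Lattice Gaussians and bonds in series}\label{aux}

Except in the proof of (i), we take $d=2$, so that $p_c=1/2$, and we put $\delta:=p-1/2$. Distances are in the supremum norm, and $\Lambda_n:=[-n,n]^2\cap\ZZ^2$. We identify a bond with the dual edge that crosses it. Once that dual edge $e$ is oriented, $\nabla_eh$ is the value of $h$ on its left minus the value on its right.

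\paragraph{Lattice Gaussians.}
By a \emph{lattice} we mean a subgroup $\LL$ of $\ZZ^I$ with $I$ finite. For a character $\psi$ of $\LL$ and a summable weight $F>0$, let
\[
\Phi(\LL,F,\psi):=\Big|\sum_{k\in\LL}\psi(k)F(k)\Big|\Big/\sum_{k\in\LL}F(k).
\]
The following lemma is a version of known inequalities. It comes from the duplication argument of Ginibre \cite{Gin} and of Messager, Miracle-Sol\'e and Pfister \cite{MMP}, in the Gaussian form used by Regev and Stephens-Davidowitz \cite{RS}. A proof is given in the Appendix.

\begin{lemma}\label{compare}
Let $Q$ and $Q'$ be positive definite quadratic forms on lattices $\LL$ and $\LL'$.
\begin{enumerate}
\item[(a)] The sum $\sum_\LL\psi e^{-Q}$ is non-negative. If $F(k)=e^{-Q(k)}\int e^{\langle s,k\rangle}\nu(ds)$ is a summable weight, with $\nu$ a positive measure, then $\Phi(\LL,F,\psi)\le\Phi(\LL,e^{-Q},\psi)$.
\item[(b)] If $T:\LL'\to\LL$ is a homomorphism with $Q\circ T\le Q'$, then
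$\Phi(\LL,e^{-Q},\psi)\le\Phi(\LL',e^{-Q'},\psi\circ T)$.
\end{enumerate}
\end{lemma}

\paragraph{Mixtures of shifted Gaussians.}
For $a>0$, call $w:\ZZ\to(0,\infty)$ an \emph{$a$-mixture} if, for some positive measure $\nu$ on $\RR$,
\[
w(j)=e^{-aj^2}\int e^{sj}\,\nu(ds),\qquad j\in\ZZ.
\]
Translates of an $a$-mixture are $a$-mixtures. If each $w_i$ is an $a_i$-mixture, Lemma \ref{compare}(a) applies to $F(k)=\prod_iw_i(k_i)$ and $Q(k)=\sum_ia_ik_i^2$. Since the representation is required only at the integers, it can be deduced from bounds on the \emph{curvature}
\[
Dw(j):=2\log w(j)-\log w(j-1)-\log w(j+1).
\]

\begin{lemma}\label{mixture}
Let $w:\ZZ\to(0,\infty)$ and $a>0$.
\begin{enumerate}
\item[(a)] If $Dw\le2a$, then $w$ is an $(a+1)$-mixture.
\item[(b)] There is $\kappa(a)>0$, depending only on $a$, such that $w$ is an $a$-mixture whenever $|Dw|\le\kappa(a)$.
\item[(c)] The $n$-fold convolution of $g_a(j):=e^{-aj^2}$ satisfies $0\le Dg_a^{*n}\le8e^a/n$.
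\end{enumerate}
\end{lemma}

The clock weight, regarded as a periodic function on $\ZZ$, is
\begin{equation}\label{W}
W(j):=e^{-\beta(1-\cos(2\pi j/q))},\qquad\text{with}\qquad DW(j)=2b\cos(2\pi j/q).
\end{equation}
Thus $W$ is always a $(b+1)$-mixture.

\paragraph{Comparison with a height function.}
Given $\Lambda$ and $J$, let $\EE$ be the set of open bonds meeting $\Lambda$, and put
\[
\LL_\Lambda:=\big\{(\nabla_eh)_{e\in\EE}:\ h:\ZZ^2\to\ZZ,\ h=0\text{ off }\Lambda\big\}.
\]
For $m\in\ZZ^\Lambda$, let $f_m(\sigma):=\exp(i\sum_xm_x\sigma_x)$ and $\psi_m(h):=f_m(2\pi h/q)$. Write $|k|^2=\sum_ek_e^2$.

\begin{prop}\label{height}
Suppose that $W$ is an $a$-mixture. Then either $\mu^\eta_{\Lambda,J}f_m=0$ for all $\eta$, or $\psi_m$ defines a character of $\LL_\Lambda$ and
\[
|\mu^\eta_{\Lambda,J}f_m|\le\Phi\big(\LL_\Lambda,e^{-a|k|^2},\psi_m\big)\qquad\text{for all }\eta.
\]
\end{prop}

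\paragraph{Roughness with frozen bonds.}
For a set $B$ of bonds, consider the functions $H:\ZZ^2\to\ZZ$ that vanish off $\Lambda_n$ and satisfy $\nabla_eH=0$ for $e\in B$. Give them probabilities proportional to $\exp(-a_1\sum_e(\nabla_eH)^2)$, where the sum is over all bonds. Let $\Psi_n(B)$ be the expectation of $\cos(\xi H_0)$. By Lemma \ref{compare}, $\Psi_n(B)$ is non-negative and increases with $B$.

\begin{prop}\label{rough}
There are absolute constants $a_1>0$ and $p_1\in(0,1)$ with the following property. If $\xi\notin2\pi\ZZ$, the set $B_0$ is finite, and the random set $B$ is stochastically dominated by Bernoulli percolation of density $p_1$, then $\Ex\,\Psi_n(B\cup B_0)\to0$ as $n\to\infty$.
\end{prop}

Divergence of the averaged variance in this model is proved in \cite{DEG}. We need the characteristic function instead. Our proof passes through an annealed model, as in \cite{DG}, with Lemma \ref{mixture} in the place of Wells' inequality.

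\paragraph{Bonds in series.}
Let $\omega$ be the set of dual edges that cross closed bonds. It is a Bernoulli percolation of density $1/2-\delta$, and we call its clusters \emph{holes}. Fix a scale $L\ge2$. A \emph{chain} is the set of all dual edges joining two given distinct holes, each of diameter at most $L$. Different chains are disjoint, and they consist of open bonds.

We orient all the edges of a chain from one of its holes to the other. If $e,e'$ lie in the same chain, there is a closed dual path that follows $e$, crosses one hole, follows $e'$ backwards and returns through the other hole. Its winding number $\phi_{e,e'}:\ZZ^2\to\ZZ$ is supported within distance $2L$ of each edge of the chain, and
\begin{equation}\label{lens}
\nabla\phi_{e,e'}=\one_e-\one_{e'}\quad\text{on the open bonds.}
\end{equation}

An \emph{$(N,n)$-crossing} of a rectangle is a dual path that crosses it in the long direction and has at most $N$ edges outside $\omega$, each of them in a chain of size at least $n$.

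\begin{lemma}\label{series}
For every $\varepsilon>0$ there are $N,c_0,\delta_0>0$ such that, for each $\delta\in(0,\delta_0)$, there is an integer scale $L$ for which a $6L\times2L$ rectangle of the dual lattice has an $(N,c_0/\delta)$-crossing with probability at least $1-\varepsilon$.
\end{lemma}

The bounded error in \eqref{formula} comes from the fact that $N$ and $c_0$ do not depend on $\delta$.

\section{Proofs}\label{proofs}

\paragraph{Proof of Theorem \ref{main}(i): Symmetry breaking.}
Put $u=e^{-b}$. It is shown in \cite[Section 3 and Appendix]{AFS} that, if
\begin{equation}\label{crit}
p\,\frac{1-u}{\sum_{j=0}^{q-1}W(j)}>p_c,
\end{equation}
then almost surely there are a site $x$ and Gibbs measures $\mu^s_J$, $s\in S$, such that $s$ is the unique most likely value of $\sigma_x$ under $\mu_J^s$.

For $1\le j\le q/2$, the ratio $\sin^2(j\pi/q)/\sin^2(\pi/q)$ is at least $j$. Indeed, for $j=2$ it equals $4\cos^2(\pi/q)\ge2$, and for $j\ge3$ it is at least $4j^2/\pi^2$. Hence $W(j)\le u^{|j|}$ for $|j|\le q/2$. The fraction in \eqref{crit} is therefore at least $(1-u)^2/(1+u)\ge1-3u$, and \eqref{crit} holds when $u<(p-p_c)/(3p)$. \qed

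\paragraph{A coarse lattice.}
This construction serves for both (ii) and (iii). Let $\varepsilon$ be a small absolute constant, specified below, and take $N,c_0,\delta_0$ from Lemma \ref{series}. Suppose $\delta<\delta_0$, and let $L$ be the corresponding scale. Call a chain \emph{long} if its size is at least $c_0/\delta$.

Tile the plane by squares of side $4L$ with corners on the dual lattice. We call them \emph{cells} and index them by $\ZZ^2$, with cell $0$ containing the origin. The sides of the cells then play the role of dual edges for this copy of $\ZZ^2$.

The $L$-neighbourhood of a side is a $6L\times2L$ rectangle. In each such rectangle choose an $(N,c_0/\delta)$-crossing by a fixed rule, if there is one. A corner $y$ is \emph{good} if all four sides at $y$ have a crossing. The union of these four crossings is then connected, since each horizontal one meets each vertical one; let $x_y$ be its first vertex in lexicographic order. If $y$ is not good, put $x_y=y$.

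A side $E$ from $y$ to $y'$ is \emph{good} if both corners are good. In that case seven crossings connect $x_y$ to $x_{y'}$, and we choose in their union, again by a fixed rule, a self-avoiding path $\Gamma_E$ from $x_y$ to $x_{y'}$. It has at most $7N$ edges outside $\omega$, all of them in long chains, and it lies within distance $5L$ of $E$. If $E$ is not good, let $\Gamma_E$ be any self-avoiding dual path from $x_y$ to $x_{y'}$ within distance $5L$ of $E$.

Let $B$ be the set of sides that are not good. A side belongs to $B$ with probability at most $7\varepsilon$, and the range of dependence is an absolute number of cells. By the theorem of Liggett, Schonmann and Stacey \cite{LSS}, we can fix $\varepsilon$ so that every random set of sides with this range, and with marginals at most $8\varepsilon$, is dominated by Bernoulli percolation of density $\min\{p_1,1/4\}$.

For a cell $z$, let $\gamma_z$ be the closed path formed by the four paths $\Gamma_E$ along its sides, taken counterclockwise. For a finitely supported integer function $H$ on the cells, define
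\[
h^H(v):=\sum_zH_z\,\mathrm{wind}(\gamma_z,v),\qquad v\in\ZZ^2.
\]
Only cells within distance $5L$ of $v$ contribute. Moreover $\sum_z\mathrm{wind}(\gamma_z,v)=1$, because the sum of the $\gamma_z$ over a large square of cells is a closed path that follows its boundary. Finally $\sum_zH_z\gamma_z=\sum_E(\nabla_EH)\Gamma_E$, so
\begin{equation}\label{grad}
\nabla_eh^H=\sum_E\Gamma_E(e)\,\nabla_EH,
\end{equation}
where $\Gamma_E(e)\in\{0,\pm1\}$ is the signed number of passages of $\Gamma_E$ through $e$.

\paragraph{Proof of Theorem \ref{main}(ii): Absence of order.}
A measure is symmetric if it annihilates $f_m$ for every finitely supported $m$ with $\xi:=\frac{2\pi}q\sum_xm_x\notin2\pi\ZZ$. There are countably many such $m$, so it suffices to treat one. Let $X$ be a box containing the origin and the support of $m$. By the DLR equations, any bound on $\sup_\eta|\mu^\eta_{\Lambda,J}f_m|$ also bounds $|\mu f_m|$ for all $\mu\in\GG_J$. In what follows we may assume the second alternative of Proposition \ref{height}.

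Suppose first that $b\le c:=\kappa(a_1)/2$. By \eqref{W} and Lemma \ref{mixture}(b), $W$ is an $a_1$-mixture. Apply Proposition \ref{height} in $\Lambda_n\supset X$, and then Lemma \ref{compare}(b) to the gradient map on functions that are constant on $X$. This gives $|\mu^\eta_{\Lambda_n,J}f_m|\le\Psi_n(B_0)$, where $B_0$ is the set of bonds inside $X$. By Proposition \ref{rough}, the bound tends to $0$.

Suppose now that $b\le\log(1/\delta)-C$. Taking $C\ge\log(1/\delta_0)$ ensures that $\delta<\delta_0$, so the coarse lattice is available. Let $B_0$ now be the set of sides within distance $10L$ of $X$. For large $n$, let $\Lambda\supset X$ be the set of sites within distance $10L$ of the cells indexed by $\Lambda_n$. Call a side of one of these cells \emph{active} if it is not in $B\cup B_0$. Let $\CC$ be the set of chains met by the paths $\Gamma_E$ with $E$ active; all these chains are long. Let $\EE'$ be the set of bonds of $\EE$ that lie in no chain of $\CC$. With $a=b+1$, Proposition \ref{height} gives
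\begin{equation}\label{step1}
|\mu^\eta_{\Lambda,J}f_m|\le\Phi\big(\LL_\Lambda,e^{-a|k|^2},\psi_m\big).
\end{equation}

\emph{Summing along chains.} Let $\Sigma:\ZZ^\EE\to\ZZ^\CC\times\ZZ^{\EE'}$ replace the coordinates in each chain $I\in\CC$ by their sum $k_I$. Its kernel is generated by the vectors \eqref{lens}. The corresponding functions $\phi_{e,e'}$ are supported within distance $7L$ of an active side, hence in $\Lambda\setminus X$. So $\ker\Sigma\subset\LL_\Lambda$, and $\psi_m=1$ on $\ker\Sigma$. Summing over the fibres of $\Sigma$, we find that the right side of \eqref{step1} equals
\begin{equation}\label{step2}
\Phi\Big(\Sigma\LL_\Lambda,\ \prod_{I\in\CC}g_a^{*|I|}(k_I)\prod_{e\in\EE'}g_a(k_e),\ \psi_m\Big).
\end{equation}

A chain meets at most $K_0$ of the paths $\Gamma_E$, with $K_0$ an absolute constant. Put $a':=a_1/(49K_0N^2)$, which is also absolute. By Lemma \ref{mixture}(c), for $I\in\CC$,
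\[
0\le Dg_a^{*|I|}\le8e^{b+1}\delta/c_0\le8e^{1-C}/c_0 .
\]
Choose $C$ so that this is at most $\kappa(a')$. Then each $g_a^{*|I|}$ is an $a'$-mixture, and by Lemma \ref{compare}(a) the quantity \eqref{step2} is at most
\begin{equation}\label{step3}
\Phi(\Sigma\LL_\Lambda,e^{-Q},\psi_m),\qquad Q(k):=a'\sum_{I\in\CC}k_I^2+a\sum_{e\in\EE'}k_e^2 .
\end{equation}

\emph{Passing to the cells.} Let $\LL'$ be the lattice of integer functions $H$ on the cells that vanish off $\Lambda_n$ and have zero gradient on $B\cup B_0$. For such $H$, the function $h^H$ vanishes off $\Lambda$ and equals $H_0$ on $X$. Thus $TH:=\Sigma\nabla h^H$ defines a homomorphism from $\LL'$ to $\Sigma\LL_\Lambda$, with $\psi_m(TH)=e^{i\xi H_0}$.

Only active sides contribute to \eqref{grad}. Hence $TH$ vanishes on $\EE'$, and
\[
(TH)_I=\sum_{E\text{ active}}\Gamma_E(I)\,\nabla_EH,\qquad \Gamma_E(I):=\sum_{e\in I}\Gamma_E(e).
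\]
For active sides we have $\sum_I|\Gamma_E(I)|\le7N$ and $\sum_E|\Gamma_E(I)|\le7NK_0$. The Cauchy--Schwarz inequality gives
\[
Q(TH)\le49K_0N^2a'\sum_E(\nabla_EH)^2=a_1\sum_E(\nabla_EH)^2 .
\]
By Lemma \ref{compare}(b), the quantity \eqref{step3} is at most $\Psi_n(B\cup B_0)$. We have shown that
\[
\sup_{\mu\in\GG_J}|\mu f_m|\le\liminf_{n\to\infty}\Psi_n(B\cup B_0).
\]
The right side vanishes almost surely, by Proposition \ref{rough} and Fatou's lemma. \qed

\paragraph{Proof of Theorem \ref{main}(iii): Uniqueness.}
Again $\delta<\delta_0$. Let $\overline W$ be the probability on $\ZZ/q\ZZ\simeq S$ proportional to $W$. We prove in the Appendix that
\begin{equation}\label{mix}
\max_j\big|q\,\overline W^{*n}(j)-1\big|\le2\sum_{k\ge1}\exp\Big(-\frac{ne^{-b}k^2}{2q^2}\Big).
\end{equation}
If $n$ is the size of a long chain, then $ne^{-b}/q^2\ge c_0e^C$. So, for $C$ large, \eqref{mix} is at most $\theta:=\varepsilon/(14N)$ for every long chain. Call the lexicographically first edge of a chain its \emph{representative}.

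Fix boxes $X\subset\Lambda$, and consider the long chains $I$ at distance more than $3L$ from $X\cup\Lambda^c$. In each of them, replace the weight $\overline W$ by $\overline W^{*|I|}$ on the representative and by $\one_{\{0\}}$ on the other bonds. This does not change the law of the spins in $X$. To see it, take the subgroup of $S^\Lambda$ generated by the functions $\frac{2\pi}q\phi_{e,e'}$ of these chains. Its elements vanish on $X$. By \eqref{lens}, summing over one of its cosets convolves the weights within each chain, and the convolution is $\overline W^{*|I|}$ both before and after the replacement.

Next, write the weight of each representative as the constant $(1-\theta)/q$ plus a non-negative remainder, and expand the product. Call a representative \emph{erased} when the constant term is chosen. Given the spins and all other choices, this happens with probability at least $(1-\theta)/(1+\theta)\ge1-2\theta$.

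We now couple two boundary conditions. Attach independent uniform variables on $[0,1]$ to the representatives, and call a representative \emph{deleted} if its variable is below $1-2\theta$. Explore the set of sites joined to $\Lambda^c$ by open undeleted bonds. Whenever a representative is reached, use its variable to sample its state in both systems from the respective conditional laws, in such a way that a deleted representative is erased in both. When the exploration stops, the unexplored sites are joined to the explored ones only by closed or erased bonds. Their conditional law is therefore the same in both systems. So the total variation distance between the two marginals on $X$ is at most the probability, given $J$, that open undeleted bonds connect $X$ to $\Lambda^c$.

It remains to show that this probability tends to $0$ as $\Lambda\uparrow\ZZ^2$. Attach uniform variables to the representatives of all long chains. Call a side $E$ \emph{cut} if it is good and every chain met by $\Gamma_E$ has its variable below $1-2\theta$. Under the joint law of $J$ and these variables, a side fails to be cut with probability at most $7\varepsilon+14N\theta=8\varepsilon$. By the choice of $\varepsilon$, the cut sides dominate Bernoulli percolation of density $3/4$. Almost surely they contain a circuit that surrounds $X$ at distance more than $20L$.

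Concatenate the paths $\Gamma_E$ along this circuit, and reroute each passage through a chain so that it uses the representative, moving inside the two holes. The resulting closed dual path follows the circuit within distance $7L$, so it winds once around $X$. For all large $\Lambda$ it crosses only closed or deleted bonds, and it separates $X$ from $\Lambda^c$. Hence, for almost every $J$, all Gibbs measures agree on every box $X$. \qed

\paragraph{Proof of Proposition \ref{height}: Comparison with a height function.}
Write $\sigma=2\pi h/q$ in $\Lambda$, with $h=0$ outside, and put $k=(\nabla_eh)_{e\in\EE}$. The weight of $\sigma$ in \eqref{spec} is $F(k)=\prod_{e\in\EE}W(k_e+j_e)$, where the integers $j_e$ depend only on $\eta$. Suppose that $\psi_m(h')\ne1$ for some $h'$ with zero gradient on $\EE$. Translation by $h'$ preserves the weight and multiplies $f_m$ by $\psi_m(h')$, so $\mu^\eta_{\Lambda,J}f_m=0$.

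Otherwise $\psi_m$ is a character of $\LL_\Lambda$, and both $F$ and $\psi_m$ are functions on the finite group $\LL_\Lambda/q\LL_\Lambda$. The gradient maps $(\ZZ/q\ZZ)^\Lambda$ onto this group with fibres of equal size. The normalized weights $e^{-\tau|k|^2}$ become uniform on it as $\tau\downarrow0$. Therefore, by Lemma \ref{compare}(a),
\[
|\mu^\eta_{\Lambda,J}f_m|=\lim_{\tau\downarrow0}\Phi\big(\LL_\Lambda,Fe^{-\tau|k|^2},\psi_m\big)\le\lim_{\tau\downarrow0}\Phi\big(\LL_\Lambda,e^{-(a+\tau)|k|^2},\psi_m\big).
\]
Dominated convergence finishes the proof. \qed

\paragraph{Proof of Proposition \ref{rough}: Roughness with frozen bonds.}
Let $a_0=\frac13\log2$. We use two facts about the integer-valued field with weight $\exp(-a_0\sum_e(\nabla_eH)^2)$ that vanishes off $\Lambda_n$. The law of $H_0$ is symmetric and log-concave \cite[Section 8.2]{She}, and $P(H_0=0)\to0$ as $n\to\infty$ \cite[Theorem 1.2 and Section 2]{AHPS}. Delocalization at small coupling was first proved in \cite{FS}. Summation by parts gives
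\begin{equation}\label{pure}
|\Ex\,e^{i\xi H_0}|\le\frac{2P(H_0=0)}{|1-e^{i\xi}|}\longrightarrow0 .
\end{equation}

Put $a_1:=\kappa(a_0)/4$ and $w(j):=e^{-a_1j^2}+a_1\one[j=0]$. Then $|Dw|\le4a_1$, so $w$ is an $a_0$-mixture. By Lemma \ref{compare}(a) and \eqref{pure}, the expectation of $\cos(\xi H_0)$ under the weight $\prod_ew(\nabla_eH)$ tends to $0$. Expand this product over the bonds meeting $\Lambda_n$, and let $B'$ be the random set of bonds where the second term of $w$ is chosen. The expectation just considered equals $\Ex\,\Psi_n(B')$.

Condition on $B'\setminus\{e\}$, and let $Z(j)$ be the total weight, without the factor at $e$, of the functions with $\nabla_eH=j$. These functions form an empty set or a coset of the lattice of those with $\nabla_eH=0$. By Poisson summation, a centred Gaussian gives a coset at most the mass it gives the lattice, so $Z(j)\le Z(0)$. The conditional probability of $e\in B'$ is thus
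\[
\frac{a_1Z(0)}{\sum_jw(j)Z(j)}\ge\frac{a_1}{\sum_jw(j)}=:p_1 .
\]
Hence, on the bonds meeting $\Lambda_n$, the set $B'$ dominates a Bernoulli set $B_1$ of density $p_1$. Since $\Psi_n$ is non-negative and increasing,
\[
\Ex\,\Psi_n(B\cup B_0)\le\Ex\big[\Psi_n(B_1)\,\big|\,B_0\subset B_1\big]\le p_1^{-|B_0|}\,\Ex\,\Psi_n(B'),
\]
and the right side tends to $0$. \qed

\paragraph{Proof of Lemma \ref{mixture}: Mixtures.}
For $A>0$ let $v(j):=Aj^2+\log w(j)$; its second difference is $2A-Dw(j)$. Let $l_i$ be the affine function with $l_i(i)=v(i)$ and slope $(v(i+1)-v(i-1))/2$. Then $v(j)-l_i(j)$ is a combination of second differences of $v$, with non-negative coefficients that add up to $(j-i)^2/2$. Put $K_{ji}:=e^{l_i(j)-v(j)}$. If $Kx=\one$ has a non-negative solution $x$, then $e^{v(j)}=\sum_ix_ie^{l_i(j)}$, which shows that $w$ is an $A$-mixture.

(a) Take $A=a+1$. Then $K_{ji}\le e^{-(j-i)^2}$, so $K=\mathrm{Id}+M$, where $M$ has non-negative entries and row sums at most $2\sum_{n\ge1}e^{-n^2}<1$. The vector $x=\sum_{n\ge0}M^{2n}(\one-M\one)$ is a non-negative solution.

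(b) Take $A=a$. If $|Dw|\le\kappa$, then $K_{ji}$ lies between the two numbers $e^{-(a\pm\kappa/2)(j-i)^2}$. As $\kappa\downarrow0$, the operator $K$ therefore converges in norm on $\ell^\infty(\ZZ)$, uniformly in $w$, to convolution with $g_a$. The Fourier series of $g_a$ is smooth, and it is strictly positive by Poisson summation. So this convolution is invertible on $\ell^\infty(\ZZ)$, and its inverse maps $\one$ to a positive constant. For small $\kappa$, it follows that $K$ is invertible and $K^{-1}\one>0$.

(c) Let $w=g_a^{*n}$, and for $t\in\RR$ let $P_t$ be the law proportional to $w(j)e^{tj}$. Jacobi's triple product identity reads
\[
\sum_je^{-aj^2}z^j=\mathrm{const}\cdot\prod_{k\ge1\text{ odd}}(1+e^{-ka}z)(1+e^{-ka}z^{-1}).
\]
It exhibits $P_t$ as the law of a sum, convergent in $L^2$, of independent variables with values in $\{0,1\}$ or $\{0,-1\}$. In particular $w$ is log-concave, that is, $Dw\ge0$. Some odd $k$ satisfies $|t-ka|\le a$, so the variance of $P_t$ is
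\[
\sum_{k\in\ZZ\text{ odd}}\frac n{4\cosh^2((t-ka)/2)}\ge\frac n4e^{-a}.
\]
The values of $t$ for which $j$ is the unique mode of $P_t$ form an open interval of length $Dw(j)$. By Darroch's theorem \cite{Dar}, the mode of a finite sum of independent Bernoulli variables is within $1$ of its mean. For a unique mode this passes to the limit, so the mean of $P_t$ stays in $[j-1,j+1]$ on that interval. The derivative of the mean in $t$ is the variance. Hence $Dw(j)\,ne^{-a}/4\le2$. \qed

\paragraph{Proof of Lemma \ref{series}: Bonds in series.}
We work on the dual lattice, with $\delta\le1/4$. In this proof and in the Appendix, $C$ denotes an absolute constant whose value may change.

Let $\Lambda(e,R)$ be the box of radius $R$ centred at the lower or left endpoint of the edge $e$. Say that $e$ is \emph{$R$-important} in a configuration if, inside $\Lambda(e,R)$ and with $e$ removed, its endpoints lie in distinct clusters that both reach the boundary of the box. Let $\pi(R)$ be the probability of this event for $\omega$. Let $\pi(r,R)$ be the probability that $\omega$ has four alternating arms between radii $r$ and $R$, with $\pi(r,R)=1$ if $r\ge R$.

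We use the following standard results of Kesten's near-critical theory \cite{Kes}; see also \cite{Nol,DMT}. There are an absolute $\lambda\in(0,1)$ and an integer characteristic length $\ell=\ell(\delta)$, which tends to infinity as $\delta\downarrow0$, such that for $1\le r\le R\le\ell$ and $k\ge2$,
\begin{gather}
\pi(r)\pi(r,R)\le C\pi(R),\qquad \pi(r)\le C(R/r)^{2-\lambda}\pi(R),\qquad \delta\ell^2\pi(\ell)\le C,\label{K1}\\
P\big(\omega\text{ crosses a given annulus of radii }\ell\text{ and }k\ell\big)\le Ce^{-k/C}.\label{K2}
\end{gather}

Let $\omega^+\supset\omega$ have density $1/2+\delta$, in the usual monotone coupling. Call the edges of $\omega^+\setminus\omega$ \emph{sprinkled}. Let $A(e,R)$ be the event that $e$ is $R$-important in some configuration between $\omega$ and $\omega^+$; it does not depend on the state of $e$. Define
\[
\alpha(R):=P\big(A(e,R)\big),\qquad
\alpha_\rho(R):=P\big(A(e,R),\ e\text{ is not $\rho$-important in }\omega\big).
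\]
In the Appendix we prove a stability estimate of the kind introduced by Garban, Pete and Schramm \cite{GPS}. It says that, for small $\delta$, there is a power of two $R\in[\ell/C,\ell]$ such that
\begin{equation}\label{stab}
\delta\ell^2\alpha(R)\le C,\qquad \delta\ell^2\alpha_\rho(R)\le C(\rho/\ell)^\lambda
\end{equation}
for all powers of two $\rho$ with $1\le\rho\le R/8$.

Take $L=K\ell$, with $K$ a large even integer, and put
\[
\Rect=[0,6L]\times[0,2L],\qquad \Rect'=[-2L,8L]\times[L/2,3L/2].
\]
Apply \eqref{K2} and a union bound, both to $\omega$ and to the dual of $\omega^+$. We can then fix $K=K(\varepsilon)$ so that, with probability at least $1-\varepsilon/4$, the configuration $\omega^+$ crosses $\Rect'$ in the long direction and every hole meeting $\Rect'$ has diameter at most $L/2$.

On this event, choose a minimal set $M$ of sprinkled edges of $\Rect'$ such that $\omega\cup M$ connects the two short sides of $\Rect'$ in the whole plane. A connecting path consists of edges of $M$ and of pieces of holes that meet $\Rect'$. It therefore stays in $\RR\times[0,2L]$, and it contains a crossing $\Gamma$ of $\Rect$. Let $e\in M$ be an edge of $\Gamma$. By minimality, its endpoints lie in distinct clusters of $(\omega\cup M)\setminus\{e\}$, and each of these reaches a short side of $\Rect'$. So $A(e,R)$ occurs, and $e$ joins two distinct holes of diameter at most $L/2$. In particular $e$ belongs to a chain.

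By \eqref{stab}, the expected number of sprinkled edges $e$ of $\Rect$ for which $A(e,R)$ occurs is at most $CK^2$. Choose $N$ so that this number exceeds $N$ with probability at most $\varepsilon/4$. The expected number of these edges that are not $\rho$-important in $\omega$ is at most $CK^2(\rho/\ell)^\lambda$. Let $\rho\le R/8$ be the largest power of two that makes this bound at most $\varepsilon/4$. Then $L/\rho$ is bounded in terms of $\varepsilon$, and we choose $\delta_0$ so that $\rho\ge100$.

Let $Y$ be the number of holes of diameter at least $\rho/2$ that meet $\Rect$. Cover $\Rect$ by $C(L/\rho)^2$ boxes of radius $\rho/16$. Each hole counted by $Y$ crosses the annulus of radii $\rho/16$ and $\rho/8$ around one of these boxes. By the Russo--Seymour--Welsh and van den Berg--Kesten inequalities, the number of disjoint crossings of such an annulus has a geometric tail, uniformly for densities at most $1/2$. Hence $\Ex\,Y^2\le C(L/\rho)^4$.

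At most $Y^2c_0/\delta$ edges of $\Rect$ are $\rho$-important in $\omega$ and belong to a chain of size less than $c_0/\delta$, because each such chain is determined by two of the holes counted by $Y$. Given $\omega$, each of these edges is sprinkled with probability at most $4\delta$. So the probability that any of them is sprinkled is at most $4c_0\Ex\,Y^2$, which is at most $\varepsilon/4$ for a suitable $c_0=c_0(\varepsilon)$.

Outside the four exceptional events, $\Gamma$ is an $(N,c_0/\delta)$-crossing of $\Rect$. \qed

\section{Appendix}

\paragraph{Proof of Lemma \ref{compare}: Duplication.}
(a) Since $\LL$ is a free abelian group, $\psi=e^{i\chi}$ with $\chi:\LL\to\RR$ additive. Let $k$ and $k'$ be independent points of $\LL$ with weights $e^{-Q(k)}$ and $e^{-Q(k')+\langle s,k'\rangle}$. The pair $U=k'+k$, $V=k'-k$ ranges over all pairs in $\LL$ that are congruent modulo $2\LL$. Its weight is $f(U)f(V)$, where $f(U)=e^{-Q(U)/2+\langle s,U\rangle/2}$. So $U$ and $V$ are independent and identically distributed given their common class. For any $t\in\RR$,
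\[
\cos\chi(k)-\cos(\chi(k')+t)=2\sin\frac{\chi(U)+t}2\,\sin\frac{\chi(V)+t}2,
\]
and the right side has non-negative expectation. Optimizing over $t$ gives $\Ex\,\psi(k)=\Ex\cos\chi(k)\ge|\Ex\,\psi(k')|$. Averaging over $s$ proves (a).

(b) On each coset of $T\LL'$, the weight $e^{-Q}$ is, after a translation, of the form treated in (a). Hence $\Phi(\LL,e^{-Q},\psi)\le\Phi(T\LL',e^{-Q},\psi)$. Part (a) also shows that $\Phi$ increases with the quadratic form, since the exponential of a non-negative form is the Laplace transform of a Gaussian measure. Write $\LL'=\LL''\oplus\ker T$, and let $Q_0$ be a positive definite form in the second component. For $\tau>0$,
\[
\Phi(T\LL',e^{-Q},\psi)=\Phi(\LL',e^{-Q\circ T-\tau Q_0},\psi\circ T)\le\Phi(\LL',e^{-Q'-\tau Q_0},\psi\circ T).
\]
Now let $\tau\downarrow0$. \qed

\paragraph{The stability estimate \eqref{stab}.}
All radii below are powers of two. For $s<1$, let $A(e,s)$ be the sure event and put $\pi(s)=1$. The distance between two edges is measured between the centres of their boxes.

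Let $8\le8\rho\le R\le\ell$. Suppose that $A(e,R)$ occurs and that $e$ is not $\rho$-important in $\omega$. Take a minimal set $M$ of sprinkled edges such that $e$ is $R$-important in $\omega\cup M$. Then $M$ has an edge in $\Lambda(e,\rho)$. Among the edges of $M$ at distance less than $R/4$ from $e$, let $f$ be a farthest one. Let $s\in\{\frac14,\frac12,1,\dots,R/32\}$ be the least radius such that this distance is less than $8s$.

Removing $f$ cannot join the endpoints of $e$. By minimality, it must disconnect one of them from the boundary of $\Lambda(e,R)$. So, for $s\ge1$, the edge $f$ is $s$-important in $\omega\cup M$. Also, $M$ has no edge in the annulus of radii $16s$ and $R/8$ around $e$. The following four events therefore occur: $f$ is sprinkled; $A(f,s)$; $A(e,s)$; and $\omega$ has four alternating arms across that annulus. They depend on disjoint sets of edges. When $s\ge8\rho$, we may add to the third event the requirement that $e$ is not $\rho$-important in $\omega$.

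There are at most $Cs^2$ choices of $f$ for each $s$. By \eqref{K1},
\[
\pi(s)\pi(16s,R/8)\le C\pi(R),\qquad \delta s^2\pi(s)\le C(s/\ell)^\lambda .
\]
Writing $G=\alpha/\pi$ and $G_\rho=\alpha_\rho/\pi$, we obtain
\begin{equation}\label{rec}
G_\rho(R)\le C\sum_{\substack{s\le R/32\\ s<8\rho}}(s/\ell)^\lambda G(s)^2+C\sum_{8\rho\le s\le R/32}(s/\ell)^\lambda G(s)G_\rho(s).
\end{equation}
Since $\alpha(R)\le\pi(R/8)+\alpha_{R/8}(R)$, the case $\rho=R/8$ gives
\[
G(R)\le C_1+C_1\sum_{s\le R/32}(s/\ell)^\lambda G(s)^2
\]
with $C_1$ absolute. For $R<8$ this holds as well, because $\pi(R)$ is then bounded below. By induction, $G(R)\le2C_1$ for all $R\le c_1\ell$, if $c_1$ is a small absolute constant.

Let $G^*$ be the maximum of $G_\rho(R)$ over $8\rho\le R\le c_1\ell$. By \eqref{rec}, $G^*\le C(\rho/\ell)^\lambda+Cc_1^\lambda G^*$. After decreasing $c_1$, this gives $G^*\le C(\rho/\ell)^\lambda$. Finally take $R\in(c_1\ell/2,c_1\ell]$. Then $\delta\ell^2\pi(R)\le C$ by \eqref{K1}, and \eqref{stab} follows. \qed

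\paragraph{The mixing estimate \eqref{mix}.}
For $j\ne0$ in $\ZZ/q\ZZ$, let $j'$ be a neighbour of $j$ that is closer to $0$. Then $\overline W(j')\ge\overline W(j)$, and each point equals $j'$ for at most two values of $j$. Hence
\[
\overline W\ge\frac13\sum_{j\ne0}\overline W(j)\,\big(\one_{\{j\}}+\one_{\{j'\}}\big).
\]
Also $1-\overline W(0)\ge e^{-b}/2$. So, for $|k|\le q/2$, the $k$-th Fourier coefficient of $\overline W$ has modulus at most
\[
1-\frac{e^{-b}}3\Big(1-\cos\frac{\pi k}q\Big)\le\exp\Big(-\frac{e^{-b}k^2}{2q^2}\Big).
\]
Fourier inversion gives \eqref{mix}. \qed

\end{document}
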